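\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{noname}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}
\title[A Short Proof of a Milnor-Moore Type Theorem]
{A Short Proof of a Milnor-Moore Type Theorem for Braided Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardizzoni, Menini and \c{S}tefan proved that, outside characteristic $2$, a
connected braided bialgebra whose infinitesimal comultiplication is
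$\lambda$-cocommutative, for a regular scalar $\lambda\neq 0,1$, is the
braided symmetric algebra of its primitive part. We give a short and
elementary proof. The bracket of primitive elements is shown to vanish by
expanding the square of the braiding in two ways, with no use of a Jacobi
identity or of a Poincar\'e-Birkhoff-Witt theorem. The same proof shows that
in characteristic $2$ there is just one exception.
\end{abstract}

\maketitle

\section*{Introduction}

The theorem of Milnor and Moore \cite{MM} recovers a connected cocommutative
bialgebra of characteristic zero from the Lie algebra of its primitive
elements. Connected bialgebras also occur in the classification of pointed
Hopf algebras \cite{AS}, but there the flip is replaced by a braiding, and one
is led to the braided bialgebras of Takeuchi \cite{Ta}. Kharchenko \cite{Kh}
extended the Milnor-Moore Theorem to involutive braidings.

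For braidings of Hecke type, Ardizzoni, Menini and \c{S}tefan found that no Lie
structure survives. Let $A$ be a connected braided bialgebra over a field $K$
with $\mathrm{char}\,K\neq2$, and let $(P,\cc)$ be the braided vector space of
its primitive elements. Their main result \cite[Theorem 5.5]{AMS} says that, if
the infinitesimal comultiplication of $A$ is $\lambda$-cocommutative for a
regular $\lambda\in K^{\ast}$, then
\begin{itemize}
\item $\cc$ is of Hecke type with mark $\lambda$, and
\item for $\lambda\neq1$, the braided bialgebras $A$ and $S(P,\cc)$ are
isomorphic.
\end{itemize}
(A revised version of \cite{AMS} was published as \cite{AMS2}. Our numbering
and comparisons refer to the preprint.)

The difficulty is to show that the bracket $\bb=\nabla(\cc-\lambda)$ on $P$ is
zero. In \cite{AMS} this is done in several stages. A characterization of
graded bialgebras of type one gives a Poincar\'e-Birkhoff-Witt (PBW) theorem
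for the enveloping algebra of $(P,\cc,\bb)$. Results of Braverman and Gaitsgory
\cite{BG} then give Jacobi identities, from which one gets
$(\lambda^{3}-1)\bb(P\otimes\bb)=0$. Finally, a theorem on categorical
subspaces shows that $\bb$ is zero or onto.

Later work has widened the setting. Ardizzoni \cite{Ar1,Ar2} introduced
enveloping algebras for arbitrary braidings; the Hecke case is treated in
\cite[Section 8]{Ar1} by means of the earlier results with Menini and
\c{S}tefan. Ardizzoni and Stumbo \cite{ArS} studied the quadratic case, where
they derive a Jacobi identity directly. In characteristic zero, Angiono,
Kochetov and Mastnak \cite{AKM} proved the rigidity of many Nichols algebras by
cohomological methods, and Westerland \cite{We} obtained an operadic
Milnor-Moore theorem.

The purpose of this note is to prove the result of \cite{AMS} directly; see
Theorem \ref{te:MM}. The new step is Theorem \ref{te:bracket}, which shows that
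antisymmetry and compatibility with the braiding already force a bracket to
vanish. Applying the Hecke relation to both sides of
$\cc^{2}\bb_{1}=\bb_{1}\cc_{2}\cc_{1}^{2}\cc_{2}$, we obtain
\[
\bb(x\otimes y)\otimes z=-x\otimes\bb(y\otimes z),
\]
and no nonzero map satisfies this outside characteristic $2$. As all the
identities are linear in $\bb$, the Jacobi identity plays no role, and none of
the stages listed above is needed. We do not know of an earlier proof along
these lines. The rest of the theorem is read off from one formula for the
iterated comultiplication, without passing to associated graded bialgebras.
Apart from the construction of the braided tensor algebra, the only result we
quote is that the coradical filtration is exhaustive. The proof also covers
$\lambda=1$ and characteristic $2$; see Corollary \ref{co:all}.

Several ingredients are borrowed. The bracket and the degree two computation
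that yields the Hecke relation come from \cite{AMS}. So does the idea of
playing $\cc^{2}$ against $\cc$, which is applied to subspaces in
\cite[Theorem 3.2]{AMS}, whereas we apply it to the map $\bb$ itself. Lemma
\ref{le:sym} is the well-known formula for the quantum symmetrizer, cf.\
\cite{Ro,AS}. Our surjectivity argument is the braided form of a classical one,
see e.g.\ \cite[Th\'eor\`eme 17]{Fo}, and our injectivity argument amounts to
the known fact that Nichols algebras of Hecke type are quadratic
\cite[Proposition 3.4]{AS}. We prove each of these facts where it is used.

\section{Braided bialgebras}

We fix the notation and compute the iterated comultiplication of a product of
primitive elements. We work over a field $K$, and vector spaces may have
infinite dimension. A scalar also stands for the corresponding multiple of an
identity map. For the structure maps and brackets below, $f_{i}$ means that $f$
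is applied starting at the $i$-th tensor factor. For instance, on
$V^{\otimes3}$ we have $\cc_{1}=\cc\otimes V$ and $\cc_{2}=V\otimes\cc$.

\begin{definition}[Takeuchi, \cite{Ta}]
A \emph{braided vector space} is a space $V$ with an endomorphism $\cc$ of
$V\otimes V$ such that $\cc_{1}\cc_{2}\cc_{1}=\cc_{2}\cc_{1}\cc_{2}$. A
\emph{braided bialgebra} is a braided vector space $(A,\cc)$ with an algebra
structure $(\nabla,1)$ and a coalgebra structure $(\Delta,\varepsilon)$ such
that
\begin{gather}
\cc\nabla_{1}=\nabla_{2}\cc_{1}\cc_{2},\quad
\cc\nabla_{2}=\nabla_{1}\cc_{2}\cc_{1},\quad
\cc(1\otimes a)=a\otimes1,\quad \cc(a\otimes1)=1\otimes a,
\label{eq:alg}\\
\Delta_{2}\cc=\cc_{1}\cc_{2}\Delta_{1},\quad
\Delta_{1}\cc=\cc_{2}\cc_{1}\Delta_{2},\quad
\varepsilon_{1}\cc=\varepsilon_{2},\quad \varepsilon_{2}\cc=\varepsilon_{1},
\label{eq:coalg}
\end{gather}
and such that $\varepsilon$ and $\Delta$ are algebra maps, the product of
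$A\otimes A$ being $(\nabla\otimes\nabla)\cc_{2}$.
\end{definition}

\begin{noname}
The tensor algebra of a braided vector space $(V,\cc)$ is a graded braided
bialgebra $T(V,\cc)$. Its braiding is the extension of $\cc$ prescribed by
\eqref{eq:alg}, and its comultiplication and counit are the algebra maps for
which the elements of $V$ are primitive.

Let $\lambda\in K^{\ast}$. We write $I_{\lambda}$ for the ideal of $T(V,\cc)$
generated by the image of $\cc-\lambda$. The braiding $\cc$ is of \emph{Hecke
type with mark} $\lambda$ if $(\cc+1)(\cc-\lambda)=0$. In that case $\cc$ is
invertible, and the \emph{symmetric algebra} is
$S(V,\cc):=T(V,\cc)/I_{\lambda}$, with the structure maps induced by those of
$T(V,\cc)$. Put $(n)_{\lambda}=1+\lambda+\dots+\lambda^{n-1}$ and
$(n)!_{\lambda}=(1)_{\lambda}\cdots(n)_{\lambda}$, with $(0)!_{\lambda}=1$. One
calls $\lambda$ \emph{regular} if $(n)!_{\lambda}\neq0$ for all $n$.
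\end{noname}

From now on $A$ is a braided bialgebra and
$P=\{x\in A\mid\Delta(x)=x\otimes1+1\otimes x\}$.

\begin{lemma}\label{le:mu}
We have $\cc(P\otimes P)\subseteq P\otimes P$. The algebra map
$\mu:T(P,\cc)\rightarrow A$ that extends the inclusion of $P$ is a morphism of
braided bialgebras.
\end{lemma}

\begin{proof}
For $x\in P$ and $a\in A$, write $\cc(x\otimes a)=\sum a_{j}\otimes x_{j}$ with
the $a_{j}$ linearly independent. By \eqref{eq:coalg} and \eqref{eq:alg},
\[
\sum a_{j}\otimes\Delta(x_{j})
=\cc_{1}\cc_{2}(x\otimes1\otimes a+1\otimes x\otimes a)
=\sum a_{j}\otimes(x_{j}\otimes1+1\otimes x_{j}).
\]
Thus $\cc(P\otimes A)\subseteq A\otimes P$. Symmetrically
$\cc(A\otimes P)\subseteq P\otimes A$, and the first claim follows. Both
braidings obey \eqref{eq:alg} and they agree on $P\otimes P$, so
$\mu\otimes\mu$ intertwines them, by induction on the degrees. Hence
$\mu\otimes\mu$ is an algebra map. The algebra maps $\Delta\mu$ and
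$(\mu\otimes\mu)\Delta$ agree on $P$, so they are equal. Likewise
$\varepsilon\mu=\varepsilon$.
\end{proof}

\begin{noname}
Let $p(a)=a-\varepsilon(a)1$. We define $\delta^{n}:A\rightarrow A^{\otimes n}$
to be the iterated comultiplication followed by $p^{\otimes n}$; in particular
$\delta^{0}=\varepsilon$ and $\delta^{1}=p$. Coassociativity and
$\Delta(1)=1\otimes1$ give
\begin{equation}\label{eq:delta}
(\delta^{m}\otimes\delta^{n})\Delta=\delta^{m+n},\qquad
\delta^{k}_{i}\,\delta^{n}=\delta^{n+k-1}\quad(k\geq1,\ 1\leq i\leq n).
\end{equation}
Note also that $P=\Ker\varepsilon\cap\Ker\delta^{2}$.

Suppose that $A$ is \emph{connected}, i.e.\ its coradical is $A_{0}=K1=\Ker p$.
The coradical filtration is defined by
$A_{n}=\Delta^{-1}(A_{0}\otimes A+A\otimes A_{n-1})$, and its union is $A$
\cite[Theorem 5.2.2]{Mo}. By \eqref{eq:delta} and induction,
\begin{equation}\label{eq:filtration}
A_{n}=\Ker\delta^{n+1}.
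\end{equation}
For $a\in A_{n}$, the tensor $\delta^{n}(a)$ is killed by every
$\varepsilon_{i}$, and by every $\delta^{2}_{i}$ in view of \eqref{eq:delta}.
Therefore
\begin{equation}\label{eq:top}
\delta^{n}(A_{n})\subseteq P^{\otimes n}.
\end{equation}
\end{noname}

The \emph{quantum symmetrizer} on $P^{\otimes n}$ is
$\Sy_{n}=R_{1}R_{2}\cdots R_{n}$, where
\[
R_{k}=1+\cc_{k-1}+\cc_{k-1}\cc_{k-2}+\dots+\cc_{k-1}\cdots\cc_{1}.
\]
If every $\cc_{i}$ is replaced by $\lambda$, then $\Sy_{n}$ becomes
$(n)!_{\lambda}$. Since $\cc_{i}t\equiv\lambda t$ modulo $I_{\lambda}$ for all
$t\in P^{\otimes n}$, we get
\begin{equation}\label{eq:congruence}
\Sy_{n}t\equiv(n)!_{\lambda}\,t\pmod{I_{\lambda}},\quad
\text{with equality if $\cc_{i}t=\lambda t$ for all $i$.}
\end{equation}

\begin{lemma}\label{le:sym}
If $t\in P^{\otimes n}$, then $\delta^{n}\mu(t)=\Sy_{n}t$, and
$\delta^{m}\mu(t)=0$ for $m>n$.
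\end{lemma}

\begin{proof}
By Lemma \ref{le:mu} we may compute in $T(P,\cc)$. There $\delta^{m}$ preserves
the total degree, and each of its $m$ output factors has positive degree. So it
vanishes in degrees $n<m$. For $u\in P^{\otimes(n-1)}$ and $v\in P$ we have
\[
\Delta(uv)=\Delta(u)(1\otimes v)+\Delta(u)(v\otimes1).
\]
By induction, the component of $\Delta$ from degree $n$ to bidegree $(n-1,1)$
is therefore $1+\cc_{n-1}R_{n-1}=R_{n}$, starting from $R_{1}=1$. All the other
components are killed by $\delta^{n-1}\otimes p$. Hence, on $P^{\otimes n}$,
\[
\delta^{n}=(\delta^{n-1}\otimes p)\Delta=(\Sy_{n-1}\otimes P)R_{n}=\Sy_{n},
\]
again by induction.
\end{proof}

\section{Trivial braided brackets}

This section contains the key step. It concerns only a braided vector space and
is independent of the lemmas above.

\begin{definition}
A \emph{bracket} on a braided vector space $(V,\cc)$ is a linear map
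$\bb:V\otimes V\rightarrow V$ such that
\begin{equation}\label{eq:bracket}
\cc\bb_{1}=\bb_{2}\cc_{1}\cc_{2}\qquad\text{and}\qquad
\cc\bb_{2}=\bb_{1}\cc_{2}\cc_{1}.
\end{equation}
It is \emph{antisymmetric} if $\bb\cc=-\bb$.
\end{definition}

\begin{theorem}\label{te:bracket}
Let $(V,\cc)$ be of Hecke type with mark $\lambda\neq0,1$, where
$(3)!_{\lambda}\neq0$, and let $\bb$ be an antisymmetric bracket on it. Then
$\bb=0$, unless $\mathrm{char}\,K=2$ and $\dim V=1$.
\end{theorem}

\begin{proof}
By \eqref{eq:bracket} we have
$\cc^{2}\bb_{1}=\bb_{1}\cc_{2}\cc_{1}^{2}\cc_{2}$ and
$\bb_{1}\cc_{2}\cc_{1}\cc_{2}=\cc\bb_{2}\cc_{2}=-\cc\bb_{2}$. Expand the squares
in the first equality by means of $\cc^{2}=(\lambda-1)\cc+\lambda$:
\begin{align*}
(\lambda-1)\cc\bb_{1}+\lambda\bb_{1}
&=(\lambda-1)\bb_{1}\cc_{2}\cc_{1}\cc_{2}+\lambda\bb_{1}\cc_{2}^{2}\\
&=-(\lambda-1)\cc\bb_{2}+\lambda(\lambda-1)\bb_{1}\cc_{2}+\lambda^{2}\bb_{1}.
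\end{align*}
Set $s=\bb_{1}+\bb_{2}$. After division by $\lambda-1$, this reads
\[
\cc s=\lambda\bb_{1}(\cc_{2}+1).
\]
Since $(\cc_{2}+1)(\cc_{2}-\lambda)=0$ and $\cc$ is invertible, we get
$s\cc_{2}=\lambda s$. All the hypotheses are symmetric in the indices $1$ and
$2$, so $s\cc_{1}=\lambda s$ as well. By the braid equation, the symmetrizer of
$V^{\otimes3}$ has the two factorizations
\[
\Sy_{3}=(1+\cc_{1})(1+\cc_{2}+\cc_{2}\cc_{1})
=(1+\cc_{2})(1+\cc_{1}+\cc_{1}\cc_{2}).
\]
Antisymmetry gives $\bb_{1}\Sy_{3}=\bb_{2}\Sy_{3}=0$. Thus
$(3)!_{\lambda}\,s=s\Sy_{3}=0$, that is, $\bb_{1}=-\bb_{2}$.

Suppose that $\bb(x\otimes y)\neq0$, and let $0\neq z\in V$. Using
$\bb_{1}=-\bb_{2}$ twice, we find
\[
0\neq\bb(x\otimes y)\otimes z\otimes z
=-x\otimes\bb(y\otimes z)\otimes z
=x\otimes y\otimes\bb(z\otimes z).
\]
The middle factors of the first and last tensors must be proportional, so
$z\in Ky$. Hence $\dim V=1$. But then $\bb_{1}=\bb_{2}$, so $2\bb_{1}=0$ and
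$\mathrm{char}\,K=2$.
\end{proof}

\begin{remark}
For any bracket $\bb$ on a space of Hecke type, the \emph{enveloping algebra}
$U(V,\cc,\bb)$ is the quotient of $T(V,\cc)$ by the ideal generated by the
image of $\cc-\lambda-\bb$. If $V$ embeds in $U(V,\cc,\bb)$, then $\bb$ is
antisymmetric, because $(\cc-\lambda-\bb)(\cc+1)=-\bb(\cc+1)$ takes its values
in $V$. So Theorem \ref{te:bracket} contains the vanishing statement of
\cite[Theorem 4.2]{AMS}.
\end{remark}

\section{The Milnor-Moore type theorem}

We now prove the main theorem, and then examine the two cases that it leaves
out.

\begin{definition}[{\cite[Definition 5.3]{AMS}}]
Let $A$ be connected. Its \emph{infinitesimal braiding} is the restriction of
$\cc$ to $P\otimes P$. Its \emph{infinitesimal comultiplication} is the map
\[
A_{2}/A_{1}\rightarrow A_{1}/A_{0}\otimes A_{1}/A_{0}\simeq P\otimes P
\]
induced by $\Delta$. Since $A_{1}/A_{0}$ is identified with $P$ through $p$,
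this is the map induced by $\delta^{2}=(p\otimes p)\Delta$. It is called
\emph{$\lambda$-cocommutative} if
\begin{equation}\label{eq:cocomm}
\cc\,\delta^{2}(a)=\lambda\,\delta^{2}(a)\qquad\text{for all }a\in A_{2}.
\end{equation}
\end{definition}

\begin{theorem}[Ardizzoni, Menini, \c{S}tefan]\label{te:MM}
Assume $\mathrm{char}\,K\neq2$. Let $A$ be a connected braided bialgebra whose
infinitesimal comultiplication is $\lambda$-cocommutative, where
$\lambda\in K^{\ast}$ is regular. Then
\begin{itemize}
\item the infinitesimal braiding $\cc$ is of Hecke type with mark $\lambda$,
and
\item if $\lambda\neq1$, then $\mu$ induces an isomorphism of braided
bialgebras $S(P,\cc)\simeq A$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the Hecke relation.} Let $t\in P\otimes P$. By Lemma \ref{le:sym}
and \eqref{eq:filtration}, we have $\mu(t)\in A_{2}$ and
$\delta^{2}\mu(t)=(1+\cc)t$. So \eqref{eq:cocomm} gives
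$(\cc-\lambda)(1+\cc)t=0$.

\emph{Step 2: $I_{\lambda}\subseteq\Ker\mu$.} Let $\bb=\nabla(\cc-\lambda)$ on
$P\otimes P$. Then $\varepsilon\bb=0$ and
$\delta^{2}\bb=(1+\cc)(\cc-\lambda)=0$, so $\bb$ takes its values in $P$. It
satisfies $\bb(\cc+1)=0$ by Step 1. By \eqref{eq:alg} and the braid equation,
\[
\cc\bb_{1}=\nabla_{2}\cc_{1}\cc_{2}(\cc_{1}-\lambda)
=\nabla_{2}(\cc_{2}-\lambda)\cc_{1}\cc_{2}=\bb_{2}\cc_{1}\cc_{2},
\]
and symmetrically $\cc\bb_{2}=\bb_{1}\cc_{2}\cc_{1}$. Thus $\bb$ is an
antisymmetric bracket. Assume now that $\lambda\neq1$. Theorem \ref{te:bracket}
gives $\bb=0$, which means that $\mu$ kills the generators of $I_{\lambda}$.

\emph{Step 3: $\Ker\mu\subseteq I_{\lambda}$.} Let
$t=t_{0}+\dots+t_{n}\in\Ker\mu$, with $t_{k}\in P^{\otimes k}$. By Lemma
\ref{le:sym}, $\Sy_{n}t_{n}=\delta^{n}\mu(t)=0$. As $\lambda$ is regular,
\eqref{eq:congruence} shows that $t_{n}\in I_{\lambda}$. By Step 2, $t-t_{n}$
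is again in $\Ker\mu$, and induction on $n$ gives $t\in I_{\lambda}$.

\emph{Step 4: $\mu$ is onto.} Its image contains $A_{0}$. Let $a\in A_{n}$ with
$n\geq1$, and put $t=\delta^{n}(a)$, which lies in $P^{\otimes n}$ by
\eqref{eq:top}. For $1\leq i<n$, \eqref{eq:delta} gives
\[
t=\delta^{2}_{i}\,\delta^{n-1}(a)\qquad\text{and}\qquad
\delta^{3}_{i}\,\delta^{n-1}(a)=\delta^{n+1}(a)=0.
\]
So $t$ is obtained by applying $\delta^{2}$ to a tensor factor that lies in
$\Ker\delta^{3}=A_{2}$, and $\cc_{i}t=\lambda t$ by \eqref{eq:cocomm}. Lemma
\ref{le:sym} and \eqref{eq:congruence} now give
$\delta^{n}\mu(t)=(n)!_{\lambda}\,t$. Therefore
\[
a-\frac{\mu(t)}{(n)!_{\lambda}}\in\Ker\delta^{n}=A_{n-1},
\]
and by induction $a$ is in the image of $\mu$.

We have shown that the morphism of braided bialgebras $\mu$ is onto, with
kernel $I_{\lambda}$. Hence the structure maps of $T(P,\cc)$ pass to
$S(P,\cc)$, and $\mu$ induces the required isomorphism.
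\end{proof}

The assumptions $\lambda\neq1$ and $\mathrm{char}\,K\neq2$ were used only to
get $\bb=0$. Without them the proof gives the following.

\begin{corollary}\label{co:all}
Let $A$ be a connected braided bialgebra over an arbitrary field, whose
infinitesimal comultiplication is $\lambda$-cocommutative for a regular
$\lambda\in K^{\ast}$, and let $\bb=\nabla(\cc-\lambda)$ on $P\otimes P$.

a) The map $\mu$ induces an isomorphism of braided bialgebras
$U(P,\cc,\bb)\simeq A$.

b) If $\lambda\neq1$, then either $A\simeq S(P,\cc)$, or
$\mathrm{char}\,K=2$ and $A\simeq K[x]/(x^{2}-x)$, with $x$ primitive and the
flip as braiding.
\end{corollary}

\begin{proof}
a) Steps 1 and 4 are unchanged, and $\bb$ is still an antisymmetric bracket.
The ideal $J$ that defines $U(P,\cc,\bb)$ lies in $\Ker\mu$ by the definition
of $\bb$. In Step 3, the element $t_{n}\in I_{\lambda}\cap P^{\otimes n}$ is
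the degree $n$ component of an element of $J$ of degree at most $n$.
Subtracting that element from $t$, instead of $t_{n}$, we get $\Ker\mu=J$.

b) If $\bb=0$, apply a). Otherwise $\mathrm{char}\,K=2$ and $P=Kx$, by Theorem
\ref{te:bracket}, and $\bb\cc=-\bb$ forces $\cc(x\otimes x)=x\otimes x$. So $J$
is generated by $(1-\lambda)x^{2}-\beta x$ for some $\beta\neq0$, and it
remains to rescale $x$.
\end{proof}

\begin{remark}
The scalar $\lambda=1$ is regular exactly in characteristic zero. In that case
part a) is the isomorphism that is deduced from \cite[Theorem 6.1]{Kh} in
\cite[Remark 5.6]{AMS}. When the braiding is the flip, it gives the classical
isomorphism of Milnor and Moore.
\end{remark}

\begin{example}
The exception in b) is due to Masuoka; see \cite[Example 4.4]{AMS}. In
characteristic $2$ the element $x^{2}-x$ of $K[x]$ is primitive, so
$A=K[x]/(x^{2}-x)$ is a connected bialgebra. Since $A=A_{1}$, condition
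\eqref{eq:cocomm} holds for every $\lambda$. For $\lambda\neq0,1$ we have
$S(P,\cc)=K[x]/(x^{2})$, which is not isomorphic to $A\simeq K\times K$. By
Corollary \ref{co:all}, this is the only way in which Theorem \ref{te:MM} can
fail in characteristic $2$.
\end{example}

\end{document}
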